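# The hadronic photon correction to the pion-photon transition form factor at two loops in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $\mathcal O(\alpha_s^2)$ correction to the light-cone sum rule for the hadronic photon contribution to the $\gamma^*\gamma\to\pi^0$ form factor, previously known at $\mathcal O(\alpha_s)$. The result is complete for the lowest conformal wave of the twist-2 photon distribution amplitude. Conformal symmetry fixes the spectral density of every wave to all orders, up to a constant and terms proportional to the beta function. We obtain the constant of the lowest wave from a Crewther-type relation and the two-loop quark-condensate coefficient of the vector-tensor correlator, which we calculate analytically. The $\beta_0$ term is derived in closed form. With the customary sum rule parameters, the two-loop term is as large as the one-loop term and raises the hadronic photon contribution by about 50%.

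## 1 Introduction

The form factor $F_{\gamma^*\gamma\to\pi^0}(Q^2)$ is the standard testing ground for QCD factorization in exclusive reactions [1]. Its leading-power coefficient function has been computed at one loop [2], at two loops [3] and recently at three loops [4]. Power corrections are known much less accurately, although they matter at the momentum transfers of the experiments.

One such correction arises because a real photon also couples to quarks at long distances. The dispersion approach [5] accounts for this by modifying a spectral function. Wang and Shen [6] instead constructed a light-cone sum rule (LCSR) with the photon distribution amplitude (DA) [7] and evaluated it at next-to-leading order (NLO). They found that it largely cancels the twist-4 correction. Higher-twist photon DAs were later added at tree level [8], and the one-loop analysis was carried over to the $f_2(1270)$ [9]. To our knowledge this sum rule has not been taken beyond one loop.

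Our objective is to obtain it at next-to-next-to-leading order (NNLO). We follow the strategy of Melić, Müller and Passek-Kumerički [10] for the leading power, which combines the conformal operator product expansion (OPE) [11] with a separately computed $\beta_0$ term. They could take the normalization of the OPE from deep-inelastic scattering. In our chiral-odd channel we calculate it. An adaptation of Crewther's argument [12] relates it to known current correlators [13] and to the condensate coefficient of the vector-tensor correlator, whose one-loop value is given in [14].

The NNLO result covers the lowest conformal wave, which is the asymptotic DA of the conformal scheme. For the higher waves we obtain the all-order functional form, but their normalization remains at NLO.

Section 2 derives the conformal factorization formula, Section 3 its two-loop normalization, and Section 4 the $\beta_0$ term. Section 5 presents the NNLO sum rule and its numerical size, and Section 6 concludes. The loop integrals and spectral representations are collected in two appendices.

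## 2 Conformal factorization of the hadronic photon effect

### 2.1 The correlation function

We adopt the definitions of [6]. With $j_\pi=(\bar u\gamma_5u-\bar d\gamma_5d)/\sqrt2$, $p=p'+q$ and $q^2=-Q^2$,

$$
\int d^4z\,e^{-iq\cdot z}\langle0|{\rm T}\{j^{\rm em}_{\mu\perp}(z),j_\pi(0)\}|\gamma(p')\rangle=-g_{\rm em}^2\epsilon^\perp_{\mu\nu\alpha\beta}q^\alpha p'^\beta\epsilon^\nu\,G(p^2,Q^2).\tag{1}
$$

At leading twist,

$$
G=-\frac{\sqrt2(Q_u^2-Q_d^2)}{Q^2}\chi\langle\bar qq\rangle\int_0^1dx\,T(x,r)\phi_\gamma(x),\qquad T=\frac1{\Delta_x}+\mathcal O(a_s),\tag{2}
$$

where $r=-p^2/Q^2$, $\bar x=1-x$, $\Delta_x=\bar x+xr$ and $a_s=\alpha_s/(4\pi)$. The function $T$ refers to one ordering of the currents on the quark line. The other ordering contributes equally. The sum rule is

$$
F^{\rm NLP}_{\gamma^*\gamma\to\pi^0}=-\frac{\sqrt2(Q_u^2-Q_d^2)\,\chi\langle\bar qq\rangle}{f_\pi\mu_\pi Q^2}\int_0^{s_0}ds\,e^{(m_\pi^2-s)/M^2}\rho(s,Q^2).\tag{3}
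$$

Here $\pi\rho$ is the imaginary part of $T\otimes\phi_\gamma$ at $r=-\tau-i0$, with $\tau=s/Q^2$. All quantities are renormalized at the scale $\mu$, and $L=\ln(\mu^2/Q^2)$.

Through two loops both currents lie on the open quark line. A closed loop through $j_\pi$ vanishes by chirality, and one through $j^{\rm em}$ needs three gluons. We may therefore use an anticommuting $\gamma_5$ and replace $j_\pi$ by a non-singlet scalar current $S$. The 't Hooft-Veltman scheme agrees with this after the usual finite renormalization [15].

For a current with an antisymmetric product of $m$ Dirac matrices, $d\ln j/d\ln\mu^2=-\gamma^{[m]}$, where [16]

$$
\begin{aligned}\gamma^{[m]}={}&-a_sC_F(m-1)(m-3)\Big\{1+a_s\Big[\tfrac{5(m-2)^2-19}2C_F-\tfrac{3(m-2)^2-19}3C_A\Big]\Big\}\\&-\tfrac16a_s^2C_F\beta_0(m-1)(m-15),\end{aligned}\tag{4}
$$

and $\beta_0=(11C_A-2n_f)/3$. We write $\gamma_S=\gamma^{[0]}$, $\gamma_T=\gamma^{[2]}$ and

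$$
\delta=\gamma_S-\gamma_T=-4C_Fa_s+a_s^2C_F\Big(8C_F-\tfrac{40}3C_A-\tfrac{14}3\beta_0\Big).\tag{5}
$$

### 2.2 Conformal waves to all orders

We rely on the following result [11]. A process-independent finite renormalization adds total derivatives of lower operators to each $\overline{\rm MS}$ Gegenbauer operator and turns it into a conformal primary $O_n$. The conformal OPE holds for the $O_n$ up to terms proportional to $\beta(a_s)/a_s$. This renormalization is fixed by the special conformal anomaly, which is known for chiral-odd operators through two loops [17].

Accordingly we expand

$$
\phi_\gamma=\sum_{n\ \rm even}\hat b_n\phi_n,\qquad\phi_n=6x\bar xC_n^{3/2}(2x-1)+\mathcal O(a_s).\tag{6}
$$

The operator $O_0$ is the $\overline{\rm MS}$ tensor current, so $\hat b_0=1$ and $\chi\langle\bar qq\rangle$ keeps its usual meaning. Since $T$ is linear in $n_f$ at two loops,

$$
T\otimes\phi_n=C_n^{\rm conf}+a_s^2C_F\beta_0\,C_n^\beta+\mathcal O(a_s^3),\tag{7}
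$$

where $C_n^{\rm conf}$ is the value at $\beta_0=0$. The symmetry-breaking terms involve a gluon line in addition to the factor $\beta/a_s$. At $\beta_0=0$ they therefore start at $\mathcal O(a_s^3)$, and $C_n^{\rm conf}$ obeys the conformal OPE. The part of $\phi_n$ proportional to $\beta_0$ is a convention. We take it to vanish at $\mathcal O(a_s)$ and specify it at $\mathcal O(a_s^2)$ in Section 4.

The position-space matrix element in (1) has the single Lorentz structure $\tilde F_{\mu\nu}z^\nu$, where $F_{\mu\nu}$ is the photon field strength. The currents have conformal spins $3/2$ and $3/2+\gamma_S$. The operator $O_n$, with anomalous dimension $\gamma_n$, has conformal spin $n+2+\gamma_n$ and twist $2+2\gamma_n$. Setting $\delta_n=\gamma_S-\gamma_n$, its contribution to the conformal OPE [11, 18] is proportional to

$$
\tilde F_{\mu\nu}z^\nu\frac{(p'\cdot z)^n}{(-z^2)^{2+\delta_n}}\int_0^1du\,u^{n+1-\delta_n}\bar u^{\,n+1+\gamma_n+\gamma_S}e^{-iup'\cdot z}.\tag{8}
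$$

Because $p'^2=0$ and $\tilde F_{\mu\nu}p'^\nu=0$, the Fourier transform of the integrand is proportional to $\tilde F_{\mu\nu}q^\nu\,\bar r^{\,n}\Delta_u^{\delta_n-n-1}$. Euler's integral then gives

$$
C_n^{\rm conf}=N_nc_n\,e^{-\delta_nL}\,\bar r^{\,n}\,{}_2F_1(n+1-\delta_n,n+2-\delta_n;2n+4+2\gamma_n;\bar r).\tag{9}
$$

Here $N_n=3(n+2)B(n+2,n+2)$ is the tree-level normalization, and $c_n=1+\mathcal O(a_s)$ is independent of $r$ and $L$. The standard discontinuity of ${}_2F_1$ yields

$$
\begin{aligned}\rho_n^{\rm conf}={}&\frac{N_nc_ne^{-\delta_nL}\,\Gamma(2n+4+2\gamma_n)}{\Gamma(n+1-\delta_n)\Gamma(n+2-\delta_n)\Gamma(2+2\gamma_S)}\,(1+\tau)^n\,\tau^{1+2\gamma_S}\\&\times{}_2F_1(n+3+\gamma_n+\gamma_S,\,n+2+\gamma_n+\gamma_S;\,2+2\gamma_S;\,-\tau).\end{aligned}\tag{10}
$$

At tree level $\rho_0=6\tau/(1+\tau)^3$. For $s\ll Q^2$ every wave reduces to the pure power $\tau^{1+2\gamma_S}$. In the conformal limit a single wave thus contains no Sudakov double logarithms at any order.

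### 2.3 Comparison at one loop

The coefficient function of [6] is

$$
\begin{aligned}T=\frac1{\Delta_x}\Big\{1+a_sC_F\Big[&\frac{2[(xr-\bar x)\ln\Delta_x-xr\ln r]}{x\bar x\bar r}\Big(L-\frac{\ln(r\Delta_x)}2\Big)\\&-\frac{(\ln r+3)\ln\Delta_x}{x\bar r}-3\Big]\Big\}.\end{aligned}\tag{11}
$$

Its coefficient of $(x\bar r)^n$ equals $c_ne^{-\delta_nL}$. With $H_k^{(j)}=\sum_{i\le k}i^{-j}$ and $H_k=H_k^{(1)}$, this gives $\delta_n=-4a_sC_FH_{n+1}$ and

$$
c_n=1+a_sC_F\big[2H_{n+1}^2-2H^{(2)}_{n+1}+3H_{n+1}-3\big].\tag{12}
$$

In particular, $c_0$ has no one-loop term.

The remaining dependence on $r$ tests (9). At $L=0$ it predicts the correction $a_sC_F(\frac{11}4\bar r+\frac{253}{100}\bar r^2+\dots)$ to $C_0^{\rm conf}$. Integrating (11) with $6x\bar x$ gives $a_sC_F(\frac{11}4\bar r+\frac{49}{20}\bar r^2+\dots)$. As $N_2=3/35$, the two agree if the $\overline{\rm MS}$ moment is

$$
b_2=\hat b_2+\tfrac{14}{15}C_Fa_s.\tag{13}
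$$

This is the value required by the one-loop conformal anomaly, as given by the matrix $M_n^k$ in Appendix A of [6] at $\beta_0=0$.

## 3 The lowest conformal wave at two loops

### 3.1 A Crewther-type relation

We work in Euclidean space with the currents $V_\mu=\bar u\gamma_\mu d$, $S=\bar ds$ and $T_{\mu\nu}=\bar s\sigma_{\mu\nu}u$, and set $\beta_0=0$. Let $\tilde\mu=\mu e^{\gamma_E}/2$. Relative to the free theory, the $S$ and $T$ two-point functions are $n_{S,T}\,(x^2\tilde\mu^2)^{-2\gamma_{S,T}}$. Up to free-field factors, the OPEs contain

$$
\begin{aligned}V_\mu(x)S(0)&\supset A_T\frac{x_\nu}{x^4}(x^2\tilde\mu^2)^{-\delta}\,T^\dagger_{\mu\nu},\\V_\mu(x)T_{\alpha\beta}(0)&\supset A_S\frac{\delta_{\mu\alpha}x_\beta-\delta_{\mu\beta}x_\alpha}{x^4}(x^2\tilde\mu^2)^{\delta}\,S^\dagger.\end{aligned}\tag{14}
$$

Place the three currents on a line, and let $i$ be a transverse direction. The components $V_i$, $S$ and $T_{i\parallel}$ are primaries of the conformal group of that line. Their three-point function is therefore one constant times a fixed product of powers of the distances. Evaluating this constant with each OPE in (14) gives $A_Tn_T=A_Sn_S$.

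The Fourier transform of the first line multiplies $A_T$ by

$$
e^{-\delta L}e^{-2\gamma_E\delta}\frac{\Gamma(1-\delta)}{\Gamma(2+\delta)}=\frac{e^{-\delta L}}{1+\delta}\,[1+\mathcal O(\delta^3)].
$$

For the second line, $\delta\to-\delta$. The first momentum-space coefficient is $C_0^{\rm conf}$ at $r=1$. The second is the coefficient $c_{VT}$ of the quark condensate in the vector-tensor correlator, normalized to one at tree level. Hence, at $L=0$,

$$
c_0=c_{VT}\,\frac{n_S}{n_T}\,\frac{1-\delta}{1+\delta}+\mathcal O(a_s^3).\tag{15}
$$

For $N_c=3$, Eqs. (26) and (28) of Chetyrkin and Maier [13] state

$$
\begin{aligned}n_S&=1+\tfrac83a_s+16a_s^2\Big[\tfrac{817}{144}-\tfrac{39}2\zeta_3-n_f\big(\tfrac{23}{72}-\tfrac23\zeta_3\big)\Big],\\n_T&=1+8a_s+16a_s^2\Big[\tfrac{5303}{432}-\tfrac{143}{18}\zeta_3-n_f\big(\tfrac{443}{648}-\tfrac23\zeta_3\big)\Big].\end{aligned}
$$

At $n_f=33/2$, where $\beta_0$ vanishes,

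$$
\ln\frac{n_S}{n_T}=-\tfrac{16}3a_s+\Big(\tfrac{512}{27}-\tfrac{1664}9\zeta_3\Big)a_s^2.\tag{16}
$$

### 3.2 The condensate coefficient

We calculate $c_{VT}$ for arbitrary $n_f$ and colour. As in [16], we keep the rank of the Dirac structure arbitrary. Here this removes many diagrams and supplies a strong check.

Set $q^2=1$, $d=4-2\epsilon$ and $\hat d=d-1$. Let the first current contain a product $\mathsf\Gamma$ of $m$ orthonormal Dirac matrices transverse to $q$, and the second $\mathsf\Gamma'=\not\!q\,\mathsf\Gamma^{-1}$. The vector-tensor case is $m=1$.

The bare condensate coefficient $P$ is the normalized trace $\langle\cdots\rangle$ of the amputated amplitude with both quarks at zero momentum. Each diagram is a string $A\,\mathsf\Gamma B\,\mathsf\Gamma'C$, and contributes

$$
\langle\mathsf\Gamma X\mathsf\Gamma^{-1}Y\rangle,\qquad X=B\not\!q,\qquad Y=CA.
$$

Both $X$ and $Y$ are even, so they are polynomials in the $\hat d$ anticommuting matrices $e_i=\gamma_i^\perp\!\not\!q$. Let $X_k$ and $Y_k$ be their parts of degree $k$.

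Conjugation by $\mathsf\Gamma$ multiplies each $e_i$ by a sign, and these signs sum to $h=\hat d-2m$. Transverse rotation invariance gives

$$
P=\sum_k\frac{K_k(h)}{K_k(\hat d)}\,T_k,\qquad T_k=\sum_{\rm diagrams}\int\langle X_kY_k\rangle.\tag{17}
$$

Here $K_k$ is the $k$-th elementary symmetric function of the signs. In particular,

$$
K_2=\tfrac12(h^2-\hat d),\qquad K_4=\tfrac1{24}\big[h^4-(6\hat d-8)h^2+3\hat d(\hat d-2)\big].
$$

Three facts simplify (17).

- At two loops $k\le4$, since only two gluon indices and two loop momenta can supply transverse vectors.
- Reversing the quark line exchanges $\mathsf\Gamma$ and $\mathsf\Gamma'$, which sends $h\to-h$. Mirror diagrams thus cancel in $T_1$ and $T_3$, and are equal in $T_2$ and $T_4$.
- At $h=\hat d$ we have $\mathsf\Gamma'=\not\!q$. The vector Ward identity then gives $P=1$ exactly, which eliminates $T_0$.

With $\xi=h^2-\hat d^2=-4m(3-m-2\epsilon)$ we obtain

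$$
P=1+\xi\Big\{f_2+\big[h^2+(\hat d-2)(\hat d-4)\big]f_4\Big\},\tag{18}
$$

where

$$
f_2=\frac{T_2}{\hat d(\hat d-1)},\qquad f_4=\frac{T_4}{\hat d(\hat d-1)(\hat d-2)(\hat d-3)}.
$$

Only diagrams with gluon vertices both between and outside the currents can contribute.

At one loop these are the two vertex graphs, each with numerator $\langle X_2Y_2\rangle=(\hat d-1)k_\perp^2$. They give $f_2=a_0C_F\mathcal G/2$, where

$$
a_0=\frac{g_0^2}{(4\pi)^{d/2}},\qquad\mathcal G=\frac{\Gamma(\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(2-2\epsilon)}.
$$

At two loops, 27 of the 42 diagrams remain, or 15 up to mirror images. They are evaluated in Appendix A. In units of $a_0^2\mathcal G^2$ their sums are

$$
\begin{aligned}f_2={}&C_F^2\big[-1+\epsilon-(\tfrac{10}3+2\zeta_3)\epsilon^2\big]+C_FC_A\big[\tfrac56\epsilon+(\tfrac{11}{36}-2\zeta_3)\epsilon^2\big]\\&+C_F\beta_0\big[\tfrac14+\tfrac1{24}\epsilon+\tfrac{121}{144}\epsilon^2\big],\\f_4={}&C_F^2\big[\tfrac18+\tfrac5{32}\epsilon+(\tfrac{73}{192}-\tfrac14\zeta_3)\epsilon^2\big]-C_FC_A\big[\tfrac1{16}\epsilon+(\tfrac{19}{96}-\tfrac18\zeta_3)\epsilon^2\big].\end{aligned}\tag{19}
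$$

### 3.3 Renormalization

Choose $\mu$ such that $a_0\mathcal G=a_s(1-\beta_0a_s/\epsilon)/\epsilon$. For $\epsilon\to0$ this means $L=-2$. Then

$$
\begin{aligned}\ln P=\frac{a_sC_F\xi}{2\epsilon}+a_s^2\xi\Big\{&C_F^2\Big[\frac{24+5\xi}{32\epsilon}-\frac76-4\zeta_3+\xi\Big(\frac{73}{192}-\frac{\zeta_3}4\Big)\Big]\\+{}&C_FC_A\Big[\frac{16-3\xi}{48\epsilon}-\frac{19}{36}-\zeta_3-\xi\Big(\frac{19}{96}-\frac{\zeta_3}8\Big)\Big]\\+{}&C_F\beta_0\Big[-\frac1{4\epsilon^2}+\frac1{24\epsilon}+\frac{121}{144}\Big]\Big\}.\end{aligned}\tag{20}
$$

Write $\gamma^{[m]}+\gamma^{[m+1]}-\gamma^{[0]}=g_1a_s+g_2a_s^2$. The counterterm to be added to (20) is $a_sg_1/\epsilon+a_s^2(g_2-\beta_0g_1/\epsilon)/(2\epsilon)$. With $\xi_0=-4m(3-m)$, Eq. (4) gives $g_1=-C_F\xi_0/2$ and

$$
g_2=-\xi_0C_F\Big[\frac{24+5\xi_0}{16}C_F+\frac{16-3\xi_0}{24}C_A\Big]-\frac{m(m-15)}3C_F\beta_0.
$$

All poles cancel, for every $m$ and every colour factor. For $m=1$ we have $\xi=-8+8\epsilon$, and the finite remainder at $L=-2$ is

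$$
\ln c_{VT}=4C_Fa_s+a_s^2C_F\Big[\big(\tfrac{59}3+16\zeta_3\big)C_F+\big(\tfrac{20}9+16\zeta_3\big)C_A-\tfrac{115}{18}\beta_0\Big].
$$

Evolving to $L=0$ with $d\ln c_{VT}/d\ln\mu^2=\delta$ gives

$$
c_{VT}=1-4C_Fa_s+a_s^2C_F\Big[\big(\tfrac{131}3+16\zeta_3\big)C_F+\big(16\zeta_3-\tfrac{220}9\big)C_A-\tfrac{283}{18}\beta_0\Big].\tag{21}
$$

We insert (5), (16) and (21) into (15), with $N_c=3$ and $\beta_0=0$. The one-loop terms sum to $-\frac{16}3-\frac{16}3+\frac{32}3=0$, in agreement with (12). The two-loop terms of $\ln c_0$ are

$$
\Big(-\tfrac{928}{27}+\tfrac{832}9\zeta_3\Big)+\Big(\tfrac{512}{27}-\tfrac{1664}9\zeta_3\Big)+\tfrac{704}9,
$$

so that

$$
\boxed{c_0=1+a_s^2\Big(\frac{1696}{27}-\frac{832}9\zeta_3\Big)}\tag{22}
$$

As a check of the finite terms, we applied the same projection to the product of an arbitrary current with $S$. Its part even in $h$, together with (21) and the scalar and vector correlators, determines $c_0$ without using $n_T$. The two-loop coefficient comes out as $C_F^2(\frac{31}3-16\zeta_3)+C_FC_A(\frac{100}9-16\zeta_3)$, which equals (22) for $N_c=3$. We do not reproduce that calculation, and nothing below depends on it.

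## 4 The running-coupling contribution

All $n_f$ dependence of $T$ at two loops comes from a quark loop in the gluon propagator. We use the standard method [19] of raising the power of that propagator to $1+\lambda$. Its longitudinal part cancels by gauge invariance.

Put $\sigma=\lambda+\epsilon$, $\kappa=2-\sigma-\epsilon$ and $Q^2=1$. As shown in Appendix B, the four one-loop graphs sum to $2a_0C_F\,\mathcal N\mathcal R$, with

$$
\mathcal N=\frac{\Gamma(\sigma)\Gamma(1-\sigma)\Gamma(2-\epsilon)}{\Gamma(1+\lambda)\Gamma(3-\sigma-\epsilon)},
$$

$$
\begin{aligned}\mathcal R={}&\frac1{\Delta_x}\int_0^1dt\,t^\lambda\Big[\frac{\epsilon^2+\epsilon\sigma-1-\epsilon}{\Delta_{tx}^\sigma}+\frac\kappa{\Delta_{tx}^{1+\sigma}}+\frac{(1-\epsilon)\kappa}{\Delta_{1-t\bar x}^\sigma}+\frac{\kappa\,r}{\Delta_{1-t\bar x}^{1+\sigma}}\Big]\\&-\frac{1-\epsilon}{\Delta_x^{1+\sigma}}-\epsilon\kappa(\sigma+\epsilon)\int_0^1dt_0\int_0^{\bar t_0}dt_1\frac{t_0^\lambda}{\Delta_{t_0x+t_1}^{1+\sigma}}.\end{aligned}\tag{23}
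$$

At $\lambda=0$ this reproduces the diagrams of [6].

The quark loop supplies a factor $a_s\beta_0\,\varpi/\epsilon$, with $\varpi=3\epsilon e^{\gamma_E\epsilon}\mathcal G\,(1-\epsilon)/(3-2\epsilon)$. Define

$$
F(\epsilon,\sigma)=2\sigma\,\mathcal N\,e^{\gamma_E\epsilon+\sigma L}\,\varpi^{\sigma/\epsilon-1}\,\mathcal R=\sum_{i,j}F_{ij}\,\epsilon^i\sigma^j.
$$

After coupling renormalization, the coefficient of $a_s^2C_F\beta_0$ is $[F(\epsilon,2\epsilon)/2-F(\epsilon,\epsilon)]/\epsilon^2$. The operator counterterms are pure poles, so the $\overline{\rm MS}$ result is

$$
T^\beta=F_{02}-\tfrac12F_{20}.\tag{24}
$$

**The term $F_{20}$.** At $\sigma=0$ the prefactor of $\mathcal R$ is $1-\frac76\epsilon-\frac{11}{12}\epsilon^2+\dots$, and $\mathcal R=4$ at $r=1$. Thus $F_{20}=-11/3$ at $r=1$. For general $r$, use

$$
\frac1{\Delta_x\Delta_{tx}}=\frac1{\bar t}\Big(\frac1{\Delta_x}-\frac t{\Delta_{tx}}\Big)
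$$

and its mirror image. They show that $F_{20}\otimes\phi=\int dy\,(\mathcal K\phi)(y)/\Delta_y$, where the kernel $\mathcal K$ is independent of $r$ and $L$.

This term is therefore a redefinition of the DA. We complete the convention of Section 2.2 by including in $\phi_0$ the term

$$
\tfrac12a_s^2C_F\beta_0\big(\mathcal K+\tfrac{11}3\big)\,6x\bar x.
$$

It is symmetric and integrates to zero. It shifts $b_2$ by $\frac{35}{108}C_F\beta_0a_s^2$, about $0.002$ at $\mu=2$ GeV. With this choice,

$$
C_0^\beta=\Big(F_{02}+\frac{11}{6\Delta_x}\Big)\otimes6x\bar x.\tag{25}
$$

**The term $F_{02}$.** At $\epsilon=0$ the box drops out. Let $\Phi_\sigma(z)=\int_0^1dv\,v^\sigma/(v+\bar vz)$. A change of variable and an integration by parts give

$$
\int_0^1\frac{dt\,t^\sigma}{(\bar t+tz)^{1+\sigma}}=z^{-\sigma}\Phi_\sigma(z),\qquad\int_0^1\frac{dt\,t^\sigma}{(\bar t+tz)^{\sigma}}=z^{-\sigma}[1-\sigma\Phi_\sigma(z)].
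$$

Consequently

$$
F(0,\sigma)=\frac{e^{\sigma(L+5/3)}}{\Delta_x^{1+\sigma}}\Big[\frac{4\Phi_\sigma(\Delta_x)-2\sigma}{(1-\sigma)(2-\sigma)}+2\Phi_\sigma(\Delta_x/r)\Big].\tag{26}
$$

At $r=1$ this is $8e^{\sigma(L+5/3)}/[(1+\sigma)(2-\sigma)]$, and $C_0^\beta=2L^2+\frac{14}3L+\frac{127}{18}$. The logarithms are those required by (5). Together with (9) and (22), this also gives the two-loop coefficient of the local tensor current, whose one-loop term enters the mass corrections to the $VVA$ correlator [20].

The discontinuity of (25) is derived in Appendix B. Relative to the tree-level density it is

$$
R_\beta=\frac{11}6+\frac12\frac{\partial^2}{\partial\sigma^2}\Big\{e^{\sigma(L+5/3)}\Big[\frac{4J_V-2\sigma J_0}{(1-\sigma)(2-\sigma)}+2J_S\Big]\Big\}_{\sigma=0},\tag{27}
$$

where

$$
\begin{aligned}J_0&=\frac{\mathcal S\,\tau^{-\sigma}}{1-\sigma}\Big(1-\frac{\sigma\tau}{2-\sigma}\Big),\\J_V&=\frac1\sigma\Big(\frac{\mathcal S\,\tau^{-\sigma}}{1-\sigma}-\frac1{\mathcal S}\Big)+\frac{\sigma\mathcal S}\tau\int_0^\tau dz\,\frac{\tau-z}{z^{1+\sigma}}\,\Lambda_{-\sigma}\Big(\frac z{1+z}\Big),\\J_S&=\frac{{}_2F_1(\sigma,\sigma-1;\sigma+1;-\tau)}{\sigma(1-\sigma)}-\mathcal S\,\tau^{-\sigma}\Big(\sigma m_0+\frac\tau{(1-\sigma)^2}\Big).\end{aligned}\tag{28}
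$$

Here $\mathcal S=\sin(\pi\sigma)/(\pi\sigma)$, $\Lambda_\sigma(y)=\sum_{k\ge1}y^k/(k+\sigma)$, and $m_0=\sigma^{-2}-\zeta_2+3\zeta_3\sigma+\mathcal O(\sigma^2)$.

## 5 The NNLO sum rule and numerical analysis

### 5.1 The spectral density

The sum rule is (3) with $\rho=\rho_0+\sum_{n\ge2}\hat b_n\rho_n$. The higher waves are given at NLO by (10) and (12). The lowest wave is

$$
\boxed{\begin{aligned}\rho_0={}&\frac{c_0\,e^{-\delta L}\,\Gamma(4+2\gamma_T)}{\Gamma(1-\delta)\Gamma(2-\delta)\Gamma(2+2\gamma_S)}\,\tau^{1+2\gamma_S}\\&\times{}_2F_1(3+\gamma_S+\gamma_T,\,2+\gamma_S+\gamma_T;\,2+2\gamma_S;\,-\tau)\\&+a_s^2C_F\beta_0\,\frac{6\tau}{(1+\tau)^3}\,R_\beta+\mathcal O(a_s^3),\end{aligned}}\tag{29}
$$

with $c_0$ from (22) and $R_\beta$ from (27). In the first term the anomalous dimensions are taken at $\beta_0=0$:

$$
\gamma_S=-4a_s-\tfrac{92}3a_s^2,\qquad\gamma_T=\tfrac43a_s+\tfrac{76}9a_s^2.
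$$

The sum rule involves only $\tau\le s_0/Q^2\ll1$. Write $\ell=\ln\tau$ and $\rho_0=6\tau(1+\tau)^{-3}(1+a_sk_1+a_s^2k_2)$. Up to terms suppressed by $\tau$,

$$
\begin{aligned}k_1={}&\tfrac{16}3L-8\ell+\tfrac{68}9,\\k_2={}&\tfrac12k_1^2+\tfrac{352}9L-\tfrac{184}3\ell+\tfrac{12748}{81}-\tfrac{512}9\zeta_2-\tfrac{832}9\zeta_3+\tfrac43\beta_0R_\beta,\\R_\beta={}&2L^2+\big(\tfrac{38}3-5\ell\big)L+\tfrac52\ell^2-\big(\tfrac{95}6+2\zeta_2\big)\ell+\tfrac{457}{18}-8\zeta_2-6\zeta_3.\end{aligned}\tag{30}
$$

The $\ell^3$ terms of $J_V$ and $J_S$ cancel. Hence only single logarithms appear at two loops, even with a running coupling.

### 5.2 Size of the two-loop correction

We take $s_0=0.70\ {\rm GeV}^2$ and $M^2=1.25\ {\rm GeV}^2$ from [6], and set $\mu=2$ GeV, $\alpha_s=0.30$ and $n_f=3$. The input $b_2(1\,{\rm GeV})=0.07\pm0.07$ of [6] corresponds by (13) to $\hat b_2\simeq0.02\pm0.07$, so we keep only the lowest wave.

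With the weight $s\,e^{-s/M^2}$ on $[0,s_0]$, the variable $\ln(s/s_0)$ has mean $-0.566$ and variance $0.293$. Substituting these in (30) gives the following corrections relative to tree level.

| $Q^2$ [GeV²] | $a_s\langle k_1\rangle$ | $a_s^2\langle k_2\rangle$ | of which $\propto\beta_0$ | NNLO/NLO |
|---|---|---|---|---|
| 10 | 0.68 | 0.77 | 0.47 | 1.46 |
| 20 | 0.72 | 0.84 | 0.49 | 1.49 |
| 40 | 0.77 | 0.90 | 0.52 | 1.51 |

These numbers refer to the conformal basis at fixed $\mu$, so they are not directly comparable with the resummed $\overline{\rm MS}$ curves of [6].

The two-loop term is as large as the one-loop term, and about 40% of it is missed by the large-$\beta_0$ approximation. The slow convergence reflects the low scale $s\le s_0$ in the pseudoscalar channel. The near cancellation against the twist-4 term found at NLO should therefore not be regarded as perturbatively stable.

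## 6 Conclusion

We have extended the sum rule for the hadronic photon correction to $\gamma^*\gamma\to\pi^0$ from NLO to NNLO for the lowest conformal wave of the photon DA. The result (29) combines the all-order form (10), the two-loop constant (22) and the $\beta_0$ term (27). The two-loop condensate coefficient (21) is a by-product that can be used in sum rules for the vector-tensor correlator.

We have not determined the two-loop constants $c_n$ for $n\ge2$, nor the radiative corrections to higher-twist photon DAs. Given the size of the two-loop term, a new comparison with data will also require a resummation of $\ln(s/Q^2)$ with running coupling and a fresh determination of $s_0$.

## Appendix A: Two-loop diagrams

**Feynman rules.** We use quark propagators $\not\!k/k^2$, vertices $\gamma_\alpha$, Feynman-gauge gluons $1/k^2$, and $a_0\,d^dk/\pi^{d/2}$ per loop. Suppose three gluons from one vertex successively add momenta $p_1,p_2,p_3$ to the quark line. They carry the colour factor $C_FC_A/2$ and the tensor

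$$
-\big[\delta_{\alpha\beta}(p_1-p_2)_\gamma+\delta_{\beta\gamma}(p_2-p_3)_\alpha+\delta_{\gamma\alpha}(p_3-p_1)_\beta\big].
$$

The one-loop integrals are

$$
G_j(\alpha,\beta)=\frac{\Gamma(\frac d2-\alpha+j)\Gamma(\frac d2-\beta)\Gamma(\alpha+\beta-\frac d2)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(d-\alpha-\beta+j)},\qquad v(\alpha,\beta)=\tfrac12G_0(\alpha,\beta)\big|_{d\to d+2}.
$$

A numerator $k_\perp^2$ gives $\hat d\,v$. One vertex graph thus contributes $v(2,1)=\mathcal G/4$ to $f_2$.

**Results.** Each diagram is labelled by its numbers of gluon vertices in $(A,B,C)$. The entries are in units of $a_0^2\mathcal G^2$, and $w$ counts mirror images. The colour factors are:

- $C_F^2$ for nos. 1–6;
- $C_F(C_F-C_A/2)$ for nos. 7–11;
- $C_FC_A/2$ for nos. 12–14.

| no. | diagram | $w$ | $f_2$ |
|---|---|---|---|
| 1 | (1,3,0), self-energy outside the loop | 2 | $-\frac14+\frac14\epsilon$ |
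| 2 | (1,3,0), self-energy inside | 2 | $-\frac18+\frac1{16}\epsilon-\frac5{32}\epsilon^2$ |
| 3 | (3,1,0), self-energy | 2 | $-\frac18+\frac1{16}\epsilon-\frac{13}{32}\epsilon^2$ |
| 4 | (1,2,1), two vertex graphs | 1 | $\frac12-\frac12\epsilon-\frac14\epsilon^2$ |
| 5 | (2,2,0), ladder | 2 | $\frac12-\frac14\epsilon+(\frac7{12}-\zeta_3)\epsilon^2$ |
| 6 | (2,1,1), nested | 2 | $-1+\frac32\epsilon-\frac52\epsilon^2$ |
| 7 | (3,1,0), crossed | 2 | $\frac18-\frac5{16}\epsilon+\frac{17}{32}\epsilon^2$ |
| 8 | (1,3,0), crossed | 2 | $\frac18-\frac5{16}\epsilon+(\zeta_3-\frac5{96})\epsilon^2$ |
| 9 | (2,2,0), crossed | 2 | $-\frac14\epsilon-\frac38\epsilon^2$ |
| 10 | (1,2,1), crossed | 1 | $(\frac53-2\zeta_3)\epsilon^2$ |
| 11 | (2,1,1), crossed | 2 | $0$ |
| 12 | (2,1,0), three-gluon | 2 | $\frac38-\frac1{16}\epsilon+\frac{41}{32}\epsilon^2$ |
| 13 | (1,2,0), three-gluon | 2 | $\frac38-\frac1{16}\epsilon-(\frac5{96}+2\zeta_3)\epsilon^2$ |
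| 14 | (1,1,1), three-gluon | 1 | $3\epsilon^2$ |

The gluon self-energy graph and its mirror image add

$$
C_F\beta_0\big(\tfrac14+\tfrac1{24}\epsilon+\tfrac{121}{144}\epsilon^2\big)+C_FC_A\big(-\tfrac12+\tfrac1{12}\epsilon-\tfrac{107}{72}\epsilon^2\big).
$$

The nested (1,2,1) graph has $X_2=0$. The nonzero values of $f_4$ are

$$
\begin{aligned}f_4^{(4)}&=\tfrac1{16},&f_4^{(5)}&=\tfrac1{32}+\tfrac1{64}\epsilon-\tfrac1{128}\epsilon^2,\\f_4^{(9)}&=\tfrac1{16}\epsilon+(\tfrac{23}{96}-\tfrac14\zeta_3)\epsilon^2,\qquad&f_4^{(10)}&=(\tfrac14\zeta_3-\tfrac1{12})\epsilon^2.\end{aligned}
$$

**One-loop insertions.** Terms proportional to $k_\alpha$ do not contribute to $Y_2$. The subgraphs therefore reduce to $\mathcal G$ times a power of the momentum and the following factors:

- $-(1-\epsilon)$ in nos. 1–3;
- $(1-\epsilon)(1-2\epsilon)$ in no. 7;
- $\hat d$ in no. 12;
- $[C_A(5-3\epsilon)-2n_f(1-\epsilon)]/\hat d$ for the gluon self-energy.

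They multiply $v(2+\epsilon,1)$, except for $v(2,1)$ in no. 1 and $v(2,1+\epsilon)$ in no. 2. Diagram 4 is the product of the vertex function $\mathcal G(h+1)(h+\hat d-2)/4$ and its image under $h\to-h$.

**Remaining numerators.** Let $k_+=k+q$, $l_+=l+q$, $c=k-l$ and $(D_1,\dots,D_5)=(k^2,l^2,k_+^2,l_+^2,c^2)$. Denote the transverse scalar product by $\circ$, and define

$$
\mathsf s=k\circ k,\quad\mathsf t=l\circ l,\quad\mathsf u=k\circ l,\quad W=\mathsf{st}-\mathsf u^2,
$$

$$
z=(l_+\!\cdot q)\,k-(k_+\!\cdot q)\,l,\qquad y=l^2k-k^2l.
$$

The quark momenta and the powers $n_i$ of the denominators $D_i$ are as follows.

| no. | in $A$ | in $B$ | in $C$ | $n_1\dots n_5$ |
|---|---|---|---|---|
| 5 | $k,l$ | $l_+,k_+,q$ | – | 21111 |
| 6 | $k,l$ | $l_+,k_+$ | $k$ | 21111 |
| 8 | $k$ | $k_+,c,-l,q$ | – | 21111 |
| 9 | $c,k$ | $k_+,l_+,q$ | – | 11112 |
| 10 | $k$ | $k_+,c,-l$ | $-l_+$ | 21121 |
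| 11 | $c,k$ | $k_+,l_+$ | $l$ | 12112 |
| 13 | $k$ | $k_+,l_+,q$ | – | 21111 |
| 14 | $k$ | $k_+,l_+$ | $l$ | 22111 |

A factor $k^2$ has been cancelled in no. 6. The numerators $\mathsf N=\langle X_2Y_2\rangle$ are

$$
\begin{aligned}
\mathsf N_5={}&(\hat d-3)W+(\hat d-1)\big[2(l_+\!\cdot l)\mathsf s+2(k_+\!\cdot k)\mathsf t-2(k\cdot l+k_+\!\cdot l_+)\mathsf u\\&+\hat d\,(k_+\!\cdot l_+)(k\cdot l)\big],\\
\mathsf N_6={}&-d(\hat d-1)\,z\circ l,\\
\mathsf N_8={}&(\hat d-1)\big\{-2W-(\hat d-1)(l\cdot c)\mathsf s+(5-\hat d)[(k_+\!\cdot k)\mathsf u-(k_+\!\cdot l)\mathsf s]\big\},\\
\mathsf N_9={}&-(\hat d+1)W+(\hat d-1)\big[2(k\cdot c)\mathsf u+2(k_+\!\cdot l_+)(\mathsf s-\mathsf u)-2(k_+\!\cdot k)(\mathsf u-\mathsf t)\\&+2(l_+\!\cdot c)\mathsf s-\hat d\,(k_+\!\cdot l_+)(k\cdot c)\big],\\
\mathsf N_{10}={}&(\hat d-1)\big\{-W+(D_2D_3-D_1D_4)\big(c\cdot q-\tfrac{\hat d}2k\cdot l_+\big)\\&-D_5\big(c\cdot q+\tfrac{\hat d-4}2k\cdot l_+\big)\big\},\\
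\mathsf N_{11}={}&(\hat d-3)\big[(\hat d-1)\,z\circ y-2W\big],\\
\mathsf N_{13}={}&(\hat d-1)\big\{2W+3(k_+\!\cdot k)\mathsf u-[3k_+\!\cdot l_++l_+\!\cdot(k-2l)]\mathsf s\big\},\\
\mathsf N_{14}={}&3(\hat d-1)\,z\circ y+2(\hat d-3)W.
\end{aligned}
$$

In nos. 5, 9 and 10 one also has $\langle X_4Y_4\rangle=(\hat d-2)(\hat d-3)W$.

**Integrals.** Let $[\mathsf N]_{n_1\dots n_5}$ be the two-loop integral of $\mathsf N/\prod D_i^{n_i}$. It is divided by $\hat d$ for $\mathsf N=\mathsf s,\mathsf t,\mathsf u$, and by $\hat d(\hat d-1)$ for $\mathsf N=W$.

Express the full scalar products through the $D_i$. An integral with $n_5=0$ factorizes. For $n_4=0$, with $\alpha=n_1+n_2+n_5-2+\epsilon$,

$$
\begin{aligned}[\mathsf s]&=G_0(n_2,n_5)\,v(\alpha,n_3),\qquad[\mathsf u]=G_1(n_2,n_5)\,v(\alpha,n_3),\\ [\mathsf t]&=G_2(n_2,n_5)\,v(\alpha,n_3)+v(n_2,n_5)\,G_0(\alpha-1,n_3),\\ [W]&=v(n_2,n_5)\,v(\alpha-1,n_3).\end{aligned}
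$$

The cases $n_1,n_2,n_3=0$ follow by symmetry. All other integrals reduce to these by the triangle rule [21],

$$
(d+j-n_1-n_3-2n_5)[\mathsf N]=\big\{n_1\mathbf 1^+(\mathbf 5^--\mathbf 2^-)+n_3\mathbf 3^+(\mathbf 5^--\mathbf 4^-)\big\}[\mathsf N].
$$

Here $j$ is the degree of $\mathsf N$ in $c_\perp$ at fixed $l$: it is 0 for $\mathsf t$, 1 for $\mathsf u-\mathsf t$, and 2 for $c\circ c$ and $W$. Define

$$
\eta=\frac{G_0(1+\epsilon,1)}{\mathcal G}=\frac{1-2\epsilon}{2(1-3\epsilon)}\big[1-6\zeta_3\epsilon^3+\mathcal O(\epsilon^4)\big].
$$

In units of $\mathcal G^2$,

$$
\begin{aligned}
[1]_{11111}&=\frac{1-2\epsilon-2(1-3\epsilon)\eta}\epsilon,\qquad
[\mathsf s]_{11111}=\frac{1-2\epsilon}{\epsilon\hat d}\Big[\frac{(1-\epsilon)\eta}{2-3\epsilon}-\frac14\Big],\\
[\mathsf u]_{11111}&=2[W]_{11112}=\frac1{4\epsilon\hat d}\Big[\frac{2(1-2\epsilon)(2-\epsilon)\eta}{2-3\epsilon}-1\Big],\\
[\mathsf s]_{21111}&=\frac1{2\epsilon\hat d}\Big[(1-\epsilon)(1-2\epsilon)-\frac{2(1-3\epsilon-\epsilon^2+2\epsilon^3)\eta}{1+\epsilon}\Big],\\
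[\mathsf t]_{21111}&=-\frac{1-2\epsilon}{2\hat d}\Big[1+\frac{(1-2\epsilon)\eta}{1+\epsilon}\Big],\\
[\mathsf u]_{21111}&=\tfrac12[\mathsf s-\mathsf u]_{11112}=2[W]_{12112}=\frac1{4\epsilon\hat d}\Big[1-2\epsilon-\frac{2(1-2\epsilon-3\epsilon^2+2\epsilon^3)\eta}{1+\epsilon}\Big],\\
[W]_{21111}&=\frac1{8\hat d}\Big[1-\frac{(1-2\epsilon)\eta}{2-3\epsilon}\Big],\qquad
[W]_{22111}=\frac{1-\epsilon}{4\hat d}\Big[\frac{2\eta}{1+\epsilon}-1\Big],\\
[W]_{21121}&=\frac{1-2\epsilon+2\epsilon^2-2(1-\epsilon)(1-2\epsilon)\eta}{8\epsilon\hat d}.
\end{aligned}
$$

Inserting these in the numerators gives the table of results, whose weighted sum is (19).

## Appendix B: Spectral representations of the $\beta_0$ term

**Derivation of (23).** In the electromagnetic vertex graph, assign Feynman parameters $\beta$, $\bar\beta t$ and $\bar\beta\bar t$ to the hard quark, the gluon and the collinear quark. The combined denominator has the mass term $\beta\bar\beta\Delta_{tx}$. Using the equations of motion, the numerator has a part without loop momentum,

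$$
2\bar\beta(\bar\beta\Delta_{tx}-1)+2\epsilon\beta\bar\beta\Delta_{tx},
$$

and a quadratic part with Dirac factor $(d-2)^2$.

For the pion vertex, exchange the two virtualities and $x\leftrightarrow\bar x$. Then replace $\epsilon\to\epsilon-1$ in the first part and $(d-2)^2\to d^2$ in the second. The self-energy contributes the factor $-2(1-\epsilon)\mathcal N\Delta_x^{-\sigma}$.

In the box, assign $\beta$ to the hard quark, $\bar\beta t_0$ to the gluon and $\bar\beta t_1$ to the collinear quark next to the pion vertex. The mass term is $\beta\bar\beta\Delta_{t_0x+t_1}$. The gluon gives an overall factor $d-4$, and the two numerator parts are $-\beta^2\bar\beta\Delta_{t_0x+t_1}$ and $d-4+(d+2)\beta$. In every graph the $\beta$ integral is an Euler beta function, and the sum is (23).

**Derivation of (28).** With $\Delta=\Delta_x$ as the variable,

$$
\int_0^1dx\,6x\bar x\,(\cdots)=\frac6{\bar r^3}\int_r^1d\Delta\,(1-\Delta)(\Delta-r)\,(\cdots).
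$$

Each $J$ is the imaginary part of the corresponding $\Delta$ integral at $r=-\tau-i0$, divided by $\pi\tau$. For $J_0$ the integrand is $\Delta^{-1-\sigma}$, and the integral is elementary.

For $J_V$ we use

$$
(1-\Delta)\Phi_\sigma(\Delta)=\frac1\sigma-\frac1{\sigma\mathcal S}\Big(\frac\Delta{1-\Delta}\Big)^\sigma-\Lambda_{-\sigma}\Big(\frac{-\Delta}{1-\Delta}\Big).
$$

After multiplication by $\Delta^{-1-\sigma}$, the middle term has only a pole at $\Delta=0$, which contributes $-1/(\sigma\mathcal S)$. The other two terms contribute through the cut of $\Delta^{-1-\sigma}$ and give the rest of $J_V$.

For $J_S$ we use $\Phi_\sigma(z)=\Lambda_\sigma(1-1/z)/(z-1)$ and substitute $y=r/\Delta$. The integral becomes

$$
r^{1-\sigma}\int_r^1dy\,(y-r)\,y^{\sigma-2}\Lambda_\sigma(1-y).
$$

Near $y=0$, the function $\Lambda_\sigma(1-y)$ equals $-(1-y)^{-\sigma}\ln y$ plus a regular function. Integrating term by term leaves the non-analytic part

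$$
r^{1-\sigma}(m_0-r\,m_{-1})+\frac{r\ln r}{\sigma(1-\sigma)}\,{}_2F_1(\sigma,\sigma-1;\sigma+1;r),
$$

where $m_j=\int_0^1dy\,y^{\sigma-1+j}\Lambda_\sigma(1-y)$ is defined by analytic continuation.

Summing the series for $\Lambda_\sigma$ gives $m_{-1}=1/[\sigma(1-\sigma)^2]$. Subtracting the small-$y$ behaviour gives

$$
m_0=\frac1{\sigma^2}-\frac{\psi(1+\sigma)+\gamma_E}\sigma+\sigma\int_0^1\frac{dy}y\big[\zeta_2-{\rm Li}_2(1-y)\big]+\mathcal O(\sigma^2).
$$

The last integral equals $2\zeta_3$, which yields the value of $m_0$ quoted below (28). Taking the imaginary part gives $J_S$.
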